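# The exact number of gap eigenvalues created by a weak defect at an arbitrary band edge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brown, Hoang, Plum and Wood proved that a weak non-negative line defect creates exactly $n$ eigenvalues in a spectral gap, where $n$ counts the Bloch waves at the upper edge. They assumed that the edge is non-degenerate. We determine the exact number with no hypothesis on the edge, in every dimension, and also for sign-changing defects. For defects of one sign it is the colength of an explicit module of analytic germs. We obtain a necessary and sufficient condition for this number to equal $n$. We also construct three-dimensional media with $n=1$ in which every weak non-negative line defect creates any prescribed positive number of eigenvalues.

## 1. Setting and previous results

Let $p\ge0$, $d\ge1$, $\Omega=(0,1)^p\times\mathbb R^d$ and $\theta\in\mathbb R^p$. Let $\mathcal H\subset H^1(\Omega)$ consist of the functions that are $\theta$-quasiperiodic in the first $p$ variables. Let $\varepsilon_0\in L^\infty(\mathbb R^{p+d})$ be $\mathbb Z^{p+d}$-periodic, with $\operatorname{ess\,inf}\varepsilon_0>0$.

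Fix a nonempty bounded open set $K\subset\Omega$. A *defect* is a real $V\in L^\infty(\Omega)$ that vanishes outside $K$ and satisfies $\operatorname{ess\,inf}(\varepsilon_0+V)>0$. Let
$$L_V=-(\varepsilon_0+V)^{-1}\Delta$$
be the self-adjoint operator in $L^2_{\varepsilon_0+V}(\Omega)$ with form domain $\mathcal H$. The source paper [1] is the case $p=1$, $d=2$, $\theta=k_x$, $V=\varepsilon_1$.

Write $\lambda_s(k)$, $k\in\mathbb R^d/2\pi\mathbb Z^d$, for the band functions of $L_0$. The Bloch functions $\psi_s(k)$ are $(\theta,k)$-quasiperiodic and orthonormal in $L^2_{\varepsilon_0}$ of the unit cell.

Fix a gap $(\mu_-,\mu_+)$, meaning a bounded component of $(0,\infty)\setminus\sigma(L_0)$. The semi-infinite gap of [1] corresponds to $\mu_-=0$, in which case $0\notin\sigma(L_0)$. Put
$$n_\pm=\#\{(s,k):\lambda_s(k)=\mu_\pm\},$$
and let $N(V)$ be the number of eigenvalues of $L_V$ in the gap, counted with multiplicity.

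**Previous results.** Apart from [1], the literature is quoted from memory.

* For $p=1$, $d=2$, [1] assumes
$$c|k-q|^2\le\lambda_s(k)-\mu_+\le C|k-q|^2\tag{ND}$$
near each solution $(s,q)$ of $\lambda_s(q)=\mu_+$. It proves $N(V)=n_+$ if $V\ge0$ is small in $L^\infty$ and bounded away from zero on a ball. It also proves $N(V)<\infty$ for all $V\ge0$. Planar analogues, including TE modes with several bands at the edge, are in [2].
* For periodic Schrödinger operators, existence of weakly bound gap states is treated in [3]. Zelenko [4], continuing work of Birman, counts them for definite perturbations at Morse edges, treats Morse–Bott edges, and gives estimates for indefinite perturbations.
* At the bottom of the spectrum, Weidl [5] counts weakly bound states for indefinite perturbations, in particular of $(-\Delta)^m$. For general Fourier multipliers $T$, [6] relates their existence to non-integrability of $1/T$.
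* Filonov and Kachkovskiy [7] prove that band extrema of periodic operators on $\mathbb R^2$ are attained on finite sets. This does not give (ND), and it does not cover the slab. Shterenberg [8] found a degenerate edge for a magnetic operator.

I know of no earlier exact count at an arbitrary periodic band edge, where bands may touch and degenerate in any way. Nor do I know an earlier example in which the formula of [1] fails.

## 2. New results

Let $\mu=\mu_\pm$, and suppose that $\mu$ is a Bloch eigenvalue of multiplicity $r\ge1$ at $k=q$. By analytic perturbation theory, the spectral subspace of the $r$ nearby eigenvalues has an orthonormal basis $\varphi_1(k),\dots,\varphi_r(k)$ that is real-analytic near $q$, with values in $H^2_{\rm loc}$. Let $h(k)$ be the matrix of $\pm(L_0-\mu)$ in this basis. It is real-analytic and Hermitian, with $h\ge0$ and $h(q)=0$.

Let $\mathcal O=\mathbb C\{k-q\}$ be the ring of convergent power series, with maximal ideal $\mathfrak m$. Define the submodule
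$$\mathcal J_q=\Big\{g\in\mathcal O^r:\ \sup_{\delta>0}\int_U\big((h+\delta)^{-1}g,g\big)\,dk<\infty\ \text{ for some real neighbourhood }U\ni q\Big\}.$$
This is a real, matrix-valued analogue of Nadel's multiplier ideals. Summing over all $q$ at which $\mu_\pm$ is attained, set
$$\boxed{\ \nu_\pm=\sum_q\dim_{\mathbb C}\mathcal O^r/\mathcal J_q\ \in\{0,1,\dots,\infty\}.\ }$$
A change of basis acts by an automorphism of $\mathcal O^r$, so $\nu_\pm$ is well defined. Section 3 constructs a $\nu_\pm$-dimensional space $\mathcal N_\pm$ of solutions of $-\Delta u=\mu_\pm\varepsilon_0u$.

We measure defects by
$$\|V\|_*=\sup_{0\ne u\in\mathcal H}\frac{\left|\int V|u|^2\right|}{\|u\|_{H^1}^2}\le\|V\|_\infty .$$
When $p+d=3$, Sobolev's inequality gives $\|V\|_*\le C\|V\|_{L^{3/2}}$, so thin defects of high contrast also count as weak.

For a Hermitian form $Q$, let $\operatorname{ind}Q$ be the supremum of the dimensions of finite-dimensional subspaces on which $Q$ is positive definite.

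**Theorem 1 (exact count).** For every background and every gap there is $c>0$, independent of $V$, with the following properties.

(a) If $V\ne0$, $\pm V\ge0$ and $\|V\|_*<c$, then $N(V)=\nu_\pm$.

(b) For every defect with $\|V\|_*<c$,
$$N(V)=\operatorname{ind}(m_V^+)+\operatorname{ind}(-m_V^-),$$
where $m_V^\pm$ is the form on $\mathcal N_\pm$ given by (5) below. In particular, suppose that $\nu_\pm<\infty$ and that $Q_V(u)=\int V|u|^2$ is non-degenerate on both spaces $\mathcal N_\pm$. Then for all small $t>0$,
$$N(tV)=\operatorname{ind}(Q_V|_{\mathcal N_+})+\operatorname{ind}(-Q_V|_{\mathcal N_-}).$$

(c) If $\nu_\pm<\infty$, no defect of any size or sign creates gap eigenvalues accumulating at $\mu_\pm$. If $\nu_\pm=\infty$, every defect $V\neq0$ with $\pm V\ge0$ does.

**Theorem 2 (the value of $\nu$).** Fix an edge and drop the subscript $\pm$.

(a) If $n<\infty$, then $\nu<\infty$. If $d\le2$, then $\nu\ge n$. The upper bound in (ND) always holds.

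(b) Let $d=2$ and $n<\infty$. Then $\nu=n$ if and only if $|k-q|^2/|\lambda_s(k)-\mu|$ is integrable near $q$ whenever $\lambda_s(q)=\mu$.

(c) Suppose the $r$ bands attaining $\mu$ at $q$ satisfy $|\lambda_s(k)-\mu|\asymp\sum_i(k_i-q_i)^{2m_i}$, with integers $m_i\ge1$. Then
$$\dim\mathcal O^r/\mathcal J_q=r\cdot\#\Big\{\alpha\in\mathbb N_0^d:\ \sum_i\frac{2\alpha_i+1}{2m_i}\le1\Big\}.$$

Under (ND), these theorems recover the results of [1]. The next theorem shows that the additional cases occur in exactly the setting of [1].

**Theorem 3 (degenerate edges exist).** Let $p=1$, $d=2$, $\theta=\pi$, and let $m_1,m_2\ge1$ be integers. There is a positive, piecewise constant, $\mathbb Z^3$-periodic $\varepsilon_0$ with a gap whose upper edge is attained by a single band, only at $k=0$, and
$$\lambda_s(k)-\mu_+\asymp k_1^{2m_1}+k_2^{2m_2}\quad\text{near }0.$$
In particular, for $(m_1,m_2)=(1,2M)$ we have $n_+=1$, while every sufficiently weak defect $0\ne V\ge0$ creates exactly $M$ eigenvalues in the gap.

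Besides standard spectral and Sobolev theory, the proofs use three results.

* **Krull's intersection theorem.** Every submodule $\mathcal J\subset\mathcal O^r$ equals $\bigcap_j(\mathcal J+\mathfrak m^j\mathcal O^r)$.
* **Łojasiewicz's inequality.** A real-analytic $f$ with an isolated zero at $q$ satisfies $|f(k)|\ge c|k-q|^{2j}$ near $q$, for some $c>0$ and $j\in\mathbb N$.
* **Unique continuation** [9]. If $u\in H^2_{\rm loc}(\mathbb R^{p+d})$ solves $\Delta u=Wu$ with $W$ real and bounded, and $u$ vanishes on a set of positive measure, then $u=0$.

## 3. The threshold space

Write $\langle f,u\rangle=\int_\Omega f\bar u$, extended by duality. Fix an edge $\mu=\mu_\pm$. For $f$ of bounded support and $q$ as in Section 2, define
$$\hat f(k)=\big(\langle f,\varphi_a(k)\rangle\big)_{a=1}^r\in\mathcal O^r .$$

Let $\mathcal D_q$ be the space of finite-order functionals $\ell(g)=\sum c_{a\alpha}\partial^\alpha g_a(q)$ that vanish on $\mathcal J_q$. By Krull's theorem their common kernel is exactly $\mathcal J_q$. Hence $\dim\mathcal D_q=\dim\mathcal O^r/\mathcal J_q$ in $\mathbb N_0\cup\{\infty\}$. Put
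$$u_\ell=\sum\overline{c_{a\alpha}}\,\partial_k^\alpha\varphi_a(q),\qquad\text{so that}\qquad\langle f,u_\ell\rangle=\ell(\hat f).$$
Let $\mathcal N_\pm$ be the linear span of all $u_\ell$, over all $q$ and all $\ell\in\mathcal D_q$.

**Lemma 4.** We have $\dim\mathcal N_\pm=\nu_\pm$. Every $u\in\mathcal N_\pm$ solves $-\Delta u=\mu\varepsilon_0u$. Consequently, a nonzero $u\in\mathcal N_\pm$ is nonzero almost everywhere.

*Proof.* Suppose $\sum_ju_{\ell_j}=0$, with $\ell_j\in\mathcal D_{q_j}$ and finitely many distinct $q_j$. Translating $f$ by $z\in\mathbb Z^d$ multiplies $\hat f$ by $e^{-ik\cdot z}$. Thus $\sum_j\ell_j(P\hat f)=0$ for every trigonometric polynomial $P$, where the $j$-th term uses the germ $\hat f$ at $q_j$.

Trigonometric polynomials realise arbitrary finite jets at finitely many points of the torus. Hence $\ell_j(g\hat f)=0$ for each $j$ and each scalar germ $g$ at $q_j$.

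Let $f_a$ equal $\varepsilon_0\varphi_a(q_j)$ on the unit cell and zero elsewhere. Then $\hat f_a(q_j)$ is the $a$-th unit vector, so the germs $\hat f_a$ generate $\mathcal O^r$. Therefore $\ell_j=0$, which proves the dimension formula.

Next, $h\mathcal O^r\subset\mathcal J_q$, because $((h+\delta)^{-1}hg,hg)\le(hg,g)$. For $\chi\in C_c^\infty(\Omega)$ and $f=(-\Delta-\mu\varepsilon_0)\chi$, integration by parts gives
$$\hat f=\pm h\,\widehat{\varepsilon_0\chi}\in\mathcal J_q .$$
So $\langle f,u_\ell\rangle=0$, and $u_\ell$ solves the equation in $\Omega$. Since $u_\ell\in H^2_{\rm loc}(\mathbb R^{p+d})$ is $\theta$-quasiperiodic, it solves the equation everywhere. The last assertion follows from unique continuation. ∎

**The Birman–Schwinger operators.** Let $\mathcal H^*\supset L^2(\Omega)$ be the antidual of $\mathcal H$, so that $\Lambda=1-\Delta:\mathcal H\to\mathcal H^*$ is unitary. Let $X$ be the closure of $L^2(K)$ in $\mathcal H^*$, with inner product $(\cdot,\cdot)$.

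For $u$ locally in $\mathcal H$, define $\iota u\in X$ by $(f,\iota u)=\langle f,u\rangle$ for $f\in X$. Then $\iota u=0$ exactly when $u|_K=0$, and $\iota\Lambda^{-1}f=f$ for $f\in X$.

For $\lambda$ in the gap, define operators on $X$ by
$$\mathsf Vf=V\Lambda^{-1}f,\qquad B(\lambda)f=\lambda\,\iota(-\Delta-\lambda\varepsilon_0)^{-1}f .$$
Then $\mathsf V\iota u=Vu$ and $(\mathsf V\iota u,\iota u)=\int V|u|^2$. So $\mathsf V$ is self-adjoint, $\|\mathsf V\|\le\|V\|_*$, and $\pm\mathsf V\ge0$ if $\pm V\ge0$. By Rellich's theorem, $\mathsf V$ is compact.

The mutually inverse maps $u\mapsto Vu$ and $f\mapsto\lambda(-\Delta-\lambda\varepsilon_0)^{-1}f$ give
$$\dim\ker(L_V-\lambda)=\dim\ker(1-\mathsf VB(\lambda)).\tag1$$

The Bloch expansion reads
$$(B(\lambda)f,f)=\frac1{(2\pi)^d}\int\sum_s\frac{\lambda}{\lambda_s(k)-\lambda}\,|\langle f,\psi_s(k)\rangle|^2\,dk.\tag2$$
This is standard for $f\in L^2(K)$. It extends to $X$ by continuity, because the same expansion of $(-\Delta+\varepsilon_0)^{-1}$ gives
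$$\int\sum_s(1+\lambda_s(k))^{-1}|\langle f,\psi_s(k)\rangle|^2\,dk\asymp\|f\|_X^2.\tag3$$
The family $B(\lambda)$ is self-adjoint and norm-continuous. By (2) it is non-decreasing.

**Proposition 5.** Let $F_\pm$ be the set of $f\in X$ for which $(B(\lambda)f,f)$ stays bounded as $\lambda\to\mu_\pm$ within the gap. Then
$$F_\pm=(\iota\mathcal N_\pm)^\perp .$$
In particular, $F_\pm$ is closed.

*Proof.* If $\mu=0$, both sides equal $X$. Otherwise fix $\eta>0$ smaller than the length of the gap. By (3), the terms of (2) with $|\lambda_s(k)-\mu|\ge\eta$ stay bounded as $\lambda\to\mu$. The other terms all have the same sign. So $f\in F_\pm$ if and only if
$$\sup_{\delta>0}\int\sum_{s:\,|\lambda_s(k)-\mu|<\eta}\frac{|\langle f,\psi_s(k)\rangle|^2}{|\lambda_s(k)-\mu|+\delta}\,dk<\infty .$$

By compactness of the torus, this condition is local in $k$. It holds automatically near points where no band equals $\mu$. Near any other point $q$, the integrand is $((h+\delta)^{-1}\hat f,\hat f)$ plus terms whose integrals are bounded uniformly in $\delta$.

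Thus $f\in F_\pm$ exactly when $\hat f\in\mathcal J_q$ for all $q$. Since $\mathcal J_q$ is the common kernel of $\mathcal D_q$, this means that $\langle f,u_\ell\rangle=0$ for all $\ell$. ∎

This closedness replaces the estimates on band functions used in [1].

## 4. A counting lemma

**Lemma 6.** Let $C(t)$, $0\le t<1$, be a norm-continuous, non-decreasing family of bounded self-adjoint operators with $C(0)=0$. Assume that
$$F=\{f:\sup_t(C(t)f,f)<\infty\}$$
is closed. Then the limit form on $F$ is given by a bounded operator $C_\infty\ge0$, which we extend by zero on $F^\perp$.

Let $T$ be compact and self-adjoint, and suppose $\ker(1-TC(t))\ne0$ for at most countably many $t$. Put $\mathsf N=\sum_t\dim\ker(1-TC(t))$.

(i) If $\dim F^\perp<\infty$, then $\mathsf N<\infty$.

(ii) If $\|T\|\|C_\infty\|<1$, then $\mathsf N$ is the index of the form $(T(1-C_\infty T)^{-1}u,u)$ on $F^\perp$.

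*Proof.* The uniform boundedness principle, applied to $C(t)^{1/2}|_F$, gives $C_\infty$. Fix $\beta>\|T\|$. The operators $H(t)=(1+\beta C(t))^{-1}$ decrease to a strong limit $H$.

*Step 1: the limit.* We show that
$$H=H':=0\oplus(1+\beta C_\infty)^{-1}\quad\text{on }F^\perp\oplus F.$$
This is an instance of the Kato–Simon monotone convergence theorem, and the proof is short. Fix $x$. The functional
$$\Phi_t(y)=2\operatorname{Re}(x,y)-\|y\|^2-\beta(C(t)y,y)$$
has maximum $(H(t)x,x)$, attained at $y=H(t)x$. Its decreasing limit $\Phi_\infty$ equals $-\infty$ off $F$ and has maximum $(H'x,x)$. Hence $H\ge H'$.

Conversely, $(H(t)x,x)\le\Phi_{t'}(H(t)x)$ for $t'\le t$. Letting $t\to1$ and then $t'\to1$ gives $(Hx,x)\le\Phi_\infty(Hx)\le(H'x,x)$.

*Step 2: counting crossings.* Put $S=(T+\beta)^{1/2}$, $Y(t)=\beta^{-1}(1-H(t))$ and $Y=\beta^{-1}(1-H)$. Then
$$1-TC(t)=S\,(1-SY(t)S)\,S^{-1}(1+\beta C(t)).$$
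Since $S-\beta^{1/2}$ is compact and $\|\beta Y(t)\|<1$, the essential spectrum of $SY(t)S$ lies strictly below $1$. So $\dim\ker(1-TC(t))$ is the number of max–min values $\kappa_j(t)$ of $SY(t)S$ that equal $1$.

Each $\kappa_j$ is continuous and non-decreasing, and $\kappa_j(0)=0$. By the countability hypothesis it cannot equal $1$ on an interval. It therefore takes the value $1$ exactly once if it ever exceeds $1$, and never otherwise. Since $Y(t)$ increases strongly to $Y$,
$$\mathsf N=\sup_t\operatorname{ind}(SY(t)S-1)=\operatorname{ind}(SYS-1).$$

*Step 3: evaluating the index.* For any bounded $Z$, polar decomposition gives $\operatorname{ind}(ZZ^*-1)=\operatorname{ind}(Z^*Z-1)$. Taking $Z=SY^{1/2}$, we get $\mathsf N=\operatorname{ind}(Y^{1/2}TY^{1/2}-H)$.

Make the invertible substitution $x=\beta^{1/2}u+(1+\beta C_\infty)^{1/2}g$, with $u\in F^\perp$ and $g\in F$. Then $\mathsf N$ is the index of
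$$\big(T(u+C_\infty^{1/2}g),\,u+C_\infty^{1/2}g\big)-\|g\|^2.\tag4$$
On $\{u=0\}$ this form has finite index, because $T$ is compact. This proves (i).

Under the hypothesis of (ii), the form is uniformly negative on $\{u=0\}$. Completing the square in $g$ shows that its index is that of
$$T+TC_\infty^{1/2}\big(1-C_\infty^{1/2}TC_\infty^{1/2}\big)^{-1}C_\infty^{1/2}T=T(1-C_\infty T)^{-1},$$
taken as a form on $F^\perp$. ∎

## 5. Proof of Theorem 1

Let $\lambda_*$ be a point of the gap and put $B_*=B(\lambda_*)$. If $\lambda_*$ is not an eigenvalue of $L_V$, then $1-\mathsf VB_*$ is invertible, by (1) and the Fredholm alternative. The operator
$$T=(1-\mathsf VB_*)^{-1}\mathsf V=\mathsf V(1-B_*\mathsf V)^{-1}$$
is then compact and self-adjoint, and
$$1-\mathsf VB(\lambda)=(1-\mathsf VB_*)\big(1-T(B(\lambda)-B_*)\big).$$

We apply Lemma 6 to the operator $\pm T$ and the family $\pm(B(\lambda)-B_*)$, with $\lambda$ running from $\lambda_*$ to $\mu_\pm$. Closedness holds by Proposition 5. Countability holds because $L_V$ is self-adjoint in a separable space. Denote the limit operators by $C_\pm$. For fixed $\lambda_*$ they do not depend on $V$.

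**(b)** Take $\lambda_*$ to be the midpoint of the gap, and set
$$c=\tfrac12\big(1+\|B_*\|+\|C_+\|+\|C_-\|\big)^{-1},\qquad G_\pm=B_*\pm C_\pm .$$
If $\|V\|_*<c$, then $\|\mathsf VB_*\|<\frac12$, so $\lambda_*$ is not an eigenvalue. Moreover $\|T\|\|C_\pm\|<1$, and
$$T(1\mp C_\pm T)^{-1}=\mathsf V(1-G_\pm\mathsf V)^{-1}.$$
Define
$$m_V^\pm(u)=\big(\mathsf V(1-G_\pm\mathsf V)^{-1}\iota u,\iota u\big),\qquad u\in\mathcal N_\pm.\tag5$$

The map $\iota$ is injective on $\mathcal N_\pm$ by Lemma 4, and its image is dense in $F_\pm^\perp$ by Proposition 5. Restriction to a dense subspace does not change the index of a bounded form. So Lemma 6(ii) gives exactly $\operatorname{ind}(\pm m^\pm_V)$ eigenvalues between $\lambda_*$ and $\mu_\pm$.

The statement about $tV$ follows from the expansion
$$m_V^\pm(u)=\int V|u|^2+O(\|V\|_*^2)\|\iota u\|^2 .$$

**(a)** Let $0\ne V\ge0$. Then
$$\mathsf V(1-G_\pm\mathsf V)^{-1}=\mathsf V^{1/2}\big(1-\mathsf V^{1/2}G_\pm\mathsf V^{1/2}\big)^{-1}\mathsf V^{1/2}\ge\tfrac12\mathsf V.$$
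By Lemma 4, $\int V|u|^2>0$ for every nonzero $u\in\mathcal N_\pm$. Both forms $m_V^\pm$ are therefore positive definite, and (b) gives $N(V)=\nu_+$. If $0\neq V\le0$, both are negative definite in the same way, and $N(V)=\nu_-$.

**(c)** If $\nu_\pm<\infty$, choose any $\lambda_*$ that is not an eigenvalue of $L_V$ and apply Lemma 6(i).

Now let $\nu_+=\infty$ and $0\ne V\ge0$. Let $\kappa_j(\lambda)$ be the max–min values of the compact operator $\mathsf V^{1/2}B(\lambda)\mathsf V^{1/2}$. By (1), $\lambda$ is an eigenvalue of $L_V$ whenever some $\kappa_j(\lambda)=1$.

Take a $j$-dimensional subspace $\mathcal N'\subset\mathcal N_+$. For $0\ne u\in\mathcal N'$ we have $(\mathsf V\iota u,\iota u)>0$, so $\mathsf V\iota u\notin F_+$. Thus the form of $\mathsf V^{1/2}B(\lambda)\mathsf V^{1/2}$ increases to $+\infty$ at each point of the unit sphere of the $j$-dimensional space $\mathsf V^{1/2}\iota\mathcal N'$. By Dini's theorem it does so uniformly. Hence $\kappa_j(\lambda)\to\infty$ as $\lambda\uparrow\mu_+$.

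For any $\lambda'$ in the gap, compactness gives $\kappa_j(\lambda')<1$ for large $j$. By continuity there is an eigenvalue in $(\lambda',\mu_+)$. For the lower edge, replace $(\mathsf V,B)$ by $(-\mathsf V,-B)$. ∎

## 6. Proof of Theorem 2

Translate $q$ to $0$.

**(a)** If $n<\infty$, then $\det h$ has an isolated zero. Łojasiewicz's inequality and the boundedness of $h$ give $h(k)\ge c|k|^{2j}$ for some $j$. Hence $\mathfrak m^j\mathcal O^r\subset\mathcal J_q$, and $\nu<\infty$.

In all cases, $h\ge0$ and $h(0)=0$ force $\nabla h(0)=0$. So $h(k)\le C|k|^2$, which is the upper bound in (ND). For $d\le2$, the function $|k|^{-2}$ is not integrable near $0$. Therefore $\mathcal J_q\subset\mathfrak m\mathcal O^r$, and $q$ contributes at least $r$ to $\nu$.

**(b)** By the last inclusion, $\nu=n$ exactly when every $\mathcal J_q$ contains all the generators $k_ie_a$ of $\mathfrak m\mathcal O^r$. Summing the defining integrals over $i$ and $a$, this says that $|k|^2\operatorname{tr}h(k)^{-1}$ is integrable near $0$. The eigenvalues of $h(k)$ are the numbers $|\lambda_s(k)-\mu|$, which gives the stated criterion.

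**(c)** Put $w=\sum k_i^{2m_i}$. Since $h\asymp w\cdot\mathrm{Id}$, a germ lies in $\mathcal J_q$ exactly when $|g|^2/w$ is locally integrable for each of its components $g$.

Give $k_i$ the weight $1/(2m_i)$, and let $\gamma$ be the least weight of a monomial occurring in $g\neq0$. Rescaling $k_i=t^{1/(2m_i)}k_i'$ gives
$$\int_{t\le w<2t}\frac{|g|^2}{w}\,dk=(C_g+o(1))\,t^{\,2\gamma+\sum_i1/(2m_i)-1}\quad(t\to0),\qquad C_g>0 .$$
The sum over dyadic $t\to0$ converges exactly when the exponent is positive. So integrability holds exactly when $g$ contains no monomial $k^\alpha$ with $\sum_i(2\alpha_i+1)/(2m_i)\le1$. ∎

## 7. Proof of Theorem 3

We first produce the required band on a periodic graph. We then transfer it to a conductivity, a potential, a system of point scatterers, and finally a density $\varepsilon_0$. Finitely many free parameters restore the exact degeneracy after each approximation.

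This use of transversality follows Colin de Verdière [10]. The approximations involving point scatterers are modelled on [11]. We prove all the versions that we need.

### 7.1 A stable property

Let $w(k)=k_1^{2m_1}+k_2^{2m_2}$, with weights as in Section 6. Let $I$ be the set of $\alpha\in\mathbb N_0^2$ of weight less than $1$ with $|\alpha|$ even. Write $\mathrm j e=(\partial_k^\alpha e(0))_{\alpha\in I}$.

A *family* is a function $T(k,a)$ with values in the bounded operators on a fixed Hilbert space. It is holomorphic on a complex neighbourhood of $[-\pi,\pi]^2\times\{a^0\}$, where $a^0\in\mathbb R^I$. For real arguments, $T(k,a)$ must be self-adjoint and have complex conjugate $T(-k,a)$. We identify bounded forms with operators.

Call the family *good at $a^0$* if:

1. $T(k,a^0)$ is invertible for $k\in[-\pi,\pi]^2\setminus\{0\}$.
2. Zero is a simple isolated eigenvalue of $T(0,a^0)$.
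3. Its analytic continuation $e(k,a)$, which is even in $k$, satisfies $e(k,a^0)\asymp w(k)$ near $0$, and $a\mapsto\mathrm j e(\cdot,a)$ has invertible differential at $a^0$.

By rescaling, condition 3 implies that $e(\cdot,a^0)$ contains no monomial of weight less than $1$.

**Lemma 7.** Let $T$ be good at $a^0$.

(A) Suppose families $T_j$ are uniformly bounded on a fixed complex neighbourhood and converge there to $T$, pointwise in norm. Then for large $j$, $T_j$ is good at some $a^j$, and $a^j\to a^0$.

(B) Suppose a family $\tilde T$ satisfies $\tilde T\oplus\tilde R=E^*(T\oplus R)E$ for real arguments. Here $E$, $R=R^*$ and $\tilde R=\tilde R^*$ are real-analytic and invertible, and $R$ or $\tilde R$ may be absent. Then $\tilde T$ is good at $a^0$.

*Proof.* (A) By Cauchy's estimates the convergence is locally uniform. On a fixed complex neighbourhood of $(0,a^0)$, the spectrum of $T_j$ in a fixed small disc about $0$ is therefore one simple eigenvalue $e_j$, and $e_j\to e$ with all derivatives. The inverse function theorem gives real $a^j\to a^0$ with $\mathrm j e_j(\cdot,a^j)=0$.

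By evenness, $e_j(\cdot,a^j)-e(\cdot,a^0)$ contains only monomials of weight at least $1$, and each of these is $O(w)$. Taylor's formula to order $2\max m_i$ shows that the difference is $o(1)\,w(k)$ as $j\to\infty$, uniformly on a fixed neighbourhood of $0$. Thus $e_j(\cdot,a^j)\asymp w$ there. Outside that neighbourhood, invertibility persists by compactness.

(B) Invertible summands do not affect conditions 1–3, so we may assume $\tilde T=E^*TE$. Invertibility, the Fredholm property and the dimension of the kernel are preserved. This gives conditions 1 and 2.

Let $\phi,\tilde\phi$ be real-analytic unit eigenvectors for $e,\tilde e$. On the dense set where $e\ne0$, the inverse $T^{-1}$ equals $e^{-1}(\cdot,\phi)\phi$ plus an operator that is analytic near $(0,a^0)$. Hence
$$\tilde e^{-1}=(\tilde T^{-1}\tilde\phi,\tilde\phi)=e^{-1}|(\tilde\phi,E^{-1}\phi)|^2+\text{an analytic function}.$$
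At $(0,a^0)$, the vector $E^{-1}\phi$ is a nonzero multiple of $\tilde\phi$. So $\tilde e=be$, where $b$ is analytic, positive and even in $k$.

At $a^0$ we have $\partial_a\mathrm j\tilde e=\mathrm j(b\,\partial_ae)$, because $e(\cdot,a^0)$ has no monomial of weight less than $1$. Multiplication by $b$ acts on these jets by an invertible triangular matrix. This gives condition 3. ∎

We will use the following case of (B). If $P$ and $M$ are invertible, the two Schur complements of $\begin{pmatrix}P&J^*\\J&M\end{pmatrix}$ satisfy
$$P-J^*M^{-1}J\ \text{ is good}\iff M-JP^{-1}J^*\ \text{ is good}.\tag6$$

After each use of (A) below, we fix the approximation parameter and pass to the new base point.

### 7.2 The construction

**Step 1: a graph.** The scalar family
$$e_0(k,a)=(1-\cos k_1)^{m_1}+(1-\cos k_2)^{m_2}+\sum_{\alpha\in I}a_\alpha\sin^{\alpha_1}\!k_1\,\sin^{\alpha_2}\!k_2$$
is good at $0$, since its jet map is triangular with nonzero diagonal. It is a finite combination of functions $\cos(z\cdot k)$, $z\in\mathbb Z^2$, with coefficients affine in $a$.

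Put $\xi=(\pi,k)$. Then
$$|1-e^{i\xi\cdot(0,z)}|^2=2-2\cos(z\cdot k),\qquad|1-e^{i\xi\cdot(1,z)}|^2=2+2\cos(z\cdot k).$$
Using both expressions for each $z\neq0$ that occurs, we can write
$$e_0=\sum_{\gamma\in\Gamma}c_\gamma(a)|1-e^{i\xi\cdot\gamma}|^2-c_0(a).$$
Here $\Gamma\subset\mathbb Z^3\setminus\{0\}$ is finite, the coefficients are affine in $a$, and $c_\gamma(0)>0$. Evaluating at $k=0$, $a=0$ gives $c_0(0)>0$.

**Step 2: a conductivity.** Let $D_0$ be a small ball about $0$. For each $\gamma\in\Gamma$, join $D_0$ to $D_0+\gamma$ by a thin tube $D_\gamma$. In three dimensions, general position lets us choose tubes that project to disjoint handles attached to $D_0$ in $\mathbb T^3=\mathbb R^3/\mathbb Z^3$, forming with it a Lipschitz domain $D$. Let $\operatorname{cap}_\gamma>0$ be the least Dirichlet integral over $D_\gamma$ of a function equal to $0$ at one end and $1$ at the other.

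Choose a smooth $\Phi:\mathbb R^3\to\mathbb R^2$ with $\Phi=0$ on $D_0$ and $\Phi(x+z)=\Phi(x)+(z_2,z_3)$ for $z\in\mathbb Z^3$. Let $\mathcal W$ be the $H^1$ space of functions that are antiperiodic in $x_1$ and periodic in $x_2,x_3$.

For $u\in\mathcal W$ we always write $v=e^{ik\cdot\Phi}u$, which is $\xi$-quasiperiodic. By antiperiodicity, $\int_{\mathbb T^3}|\nabla v|^2$ is coercive on $\mathcal W$, uniformly for $k\in[-\pi,\pi]^2$. The forms on $\mathcal W$ below are polynomial in real $k$, and we extend them holomorphically.

Consider
$$\frac1\tau\int_{D_0}|\nabla v|^2+\Bigg[\sum_\gamma\frac{c_\gamma(a)}{\operatorname{cap}_\gamma}\int_{D_\gamma}|\nabla v|^2-\frac{c_0(a)}{|D_0|}\int_{D_0}|v|^2\Bigg]+\tau\int_{\mathbb T^3}|\nabla v|^2.\tag7$$
Decompose $\mathcal W=\mathcal W_1\oplus\mathcal W_2\oplus\mathcal W_3$ orthogonally, where
$$\mathcal W_3=\{u:u|_D=0\},\qquad\mathcal W_2\oplus\mathcal W_3=\{u:u|_{D_0}\text{ is constant}\}.$$
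Substitute $u=\tau^{1/2}u_1+u_2+\tau^{-1/2}u_3$. Up to a norm error $O(\tau^{1/2})$, the form (7) becomes the direct sum of three blocks: $\int_{D_0}|\nabla u_1|^2$, the bracket evaluated at $u_2$, and $\int_{\mathbb T^3}|\nabla v_3|^2$.

By Sobolev extension, restriction identifies $\mathcal W_1$ with $H^1(D_0)/\mathbb C$. It also identifies $\mathcal W_2$ with the $H^1$ functions on $D$ that satisfy the same periodicity conditions and are constant on $D_0$. By Poincaré's inequality, the first and third blocks are coercive, and the second is coercive on the hyperplane $u_2|_{D_0}=0$.

The scalar Schur complement of the second block is its minimum subject to $u_2|_{D_0}=1$. The end values of $v_2$ on $D_\gamma$ are then $1$ and $e^{i\xi\cdot\gamma}$, so this minimum is exactly $e_0(k,a)$. By Lemma 7, the family (7) is good for small $\tau$.

**Step 3: a potential.** Write (7) as $P-J^*M^{-1}J$. Here $P$ is a form $\int\sigma_a|\nabla v|^2$ with bounded $\sigma_a\ge\tau$, the restriction $J:\mathcal W\to L^2(D_0)$ is compact, and $M=|D_0|/c_0(a)$.

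Mollify $\sigma_a$. The resulting operators $P_j$ are uniformly bounded and uniformly coercive on a fixed complex neighbourhood, and they converge strongly to $P$. Hence $P_j^{-1}\to P^{-1}$ strongly, and $JP_j^{-1}J^*\to JP^{-1}J^*$ in norm. By (6) and (A), we may assume that $\sigma_a$ is smooth.

The substitution $v\mapsto\sigma_a^{-1/2}v$ and (B) now give a good family
$$\int_{\mathbb T^3}\big(|\nabla v|^2+W_a|v|^2\big),\qquad W_a=\frac{\Delta\sqrt{\sigma_a}}{\sqrt{\sigma_a}}-\frac{c_0(a)1_{D_0}}{|D_0|\,\sigma_a}.\tag8$$
The map $a\mapsto W_a\in L^\infty$ is holomorphic.

Choose $M_0>1+\sup_a\|W_a\|_\infty$, with the supremum over a small complex neighbourhood. On a cubic grid with an even number of cubes per side, replace $W_a$ by its cube averages plus the checkerboard function $\pm M_0$.

As the mesh tends to zero, these potentials are uniformly bounded and converge weak-$*$ to $W_a$. Since $\mathcal W\subset L^2$ is compact, the forms converge in norm. By (A), we may assume that $W_a$ in (8) is a step function on a cubic grid, with $|W_a|\ge1$.

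**Step 4: point scatterers.** Let $\mathcal G_k$ be the inverse of the $\xi$-quasiperiodic operator $-\Delta$ on $L^2((0,1)^3)$. Apply (6) with $Ju=v$ and $M=-W_a^{-1}$. It shows that $-(W_a^{-1}+\mathcal G_k)$ is good.

The kernel of $\mathcal G_k$ is $g_k(x-y)$, where
$$g_k(x)=\sum_{z\in\mathbb Z^2}e^{ik\cdot z}g(x-(0,z)).$$
Here $g$ is the antiperiodic Green function of the slab, which decays exponentially in $(x_2,x_3)$. Thus $g_k$ is holomorphic in $k$ for small $|\operatorname{Im}k|$. It is smooth off $\mathbb Z^3$ and bounded by $C/\operatorname{dist}(x,\mathbb Z^3)$. The difference $g_k(x)-1/(4\pi|x|)$ is harmonic near $0$. Call its value there $\rho_k$.

Refine the grid into $l^3$ cubes $Q_i$ with centres $x_i$. Define a matrix $\mathsf G_k$ by
$$(\mathsf G_k)_{ij}=g_k(x_i-x_j)\quad(i\ne j),\qquad(\mathsf G_k)_{ii}=\rho_k .$$
Let $\mathcal G_k^l$ be the operator whose kernel equals $(\mathsf G_k)_{ij}$ on $Q_i\times Q_j$.

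These kernels converge almost everywhere to $g_k(x-y)$. They are dominated by the square-integrable function $C/\operatorname{dist}(x-y,\mathbb Z^3)$. So $\mathcal G_k^l\to\mathcal G_k$ in Hilbert–Schmidt norm, and $-(W_a^{-1}+\mathcal G_k^l)$ is good for large $l$.

The space of step functions on the refined grid reduces this operator. On its orthogonal complement the operator is $-W_a^{-1}$, which is invertible. By (B), the matrix family
$$-\big(\operatorname{diag}(b_i(a))+\mathsf G_k\big),\qquad b_i(a)=l^3/W_a(x_i),\tag9$$
is good.

**Step 5: a positive density.** Let $\mathcal K$ be the operator with kernel $1/(4\pi|y-y'|)$ on the unit ball. It is compact and positivity improving. So its largest eigenvalue $\kappa>0$ is simple, with a positive normalised eigenfunction $\phi$. Put $\omega=\int\phi>0$.

For small $\varrho>0$, define
$$\varepsilon_a=\frac{1}{\varrho^{2}\big(\kappa-\varrho\,\omega^2b_i(a)\big)}\quad\text{on }\{|x-x_i|<\varrho\},$$
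and $\varepsilon_a=0$ elsewhere in the cell. For real $a$ this is positive on the balls.

By (6), the family
$$\int_{\mathbb T^3}\big(|\nabla v|^2-\varepsilon_a|v|^2\big)\tag{10}$$
is good if and only if $\varepsilon_a^{-1}-\mathcal G_k$, compressed to the balls, is good. Rescale each ball unitarily to the unit ball and divide by $\varrho^2$. The resulting operator has blocks
$$\delta_{ij}(\kappa-\mathcal K)-\varrho\Big[\delta_{ij}\,\omega^2b_i(a)+(\mathsf G_k)_{ij}\,(\cdot,1)1\Big]+O(\varrho^2),$$
uniformly on a fixed complex neighbourhood.

Apply the congruence that multiplies the $\phi$-component in each ball by $\varrho^{-1/2}$. As $\varrho\to0$, the result converges in norm to the direct sum of $\omega^2$ times (9) and copies of the invertible operator $(\kappa-\mathcal K)|_{\phi^\perp}$. By Lemma 7, the family (10) is good for small $\varrho$.

By (A), it remains good after a small positive constant is added to $\varepsilon_a$. Let $\varepsilon_0$ be the resulting periodic density at the final base point.

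**Step 6: conclusion.** Apply (B) once more, taking for $E$ the inverse square root of the operator of the coercive form $\int(|\nabla v|^2+\varepsilon_a|v|^2)$. At the base point, the new family has eigenvalues
$$\frac{\lambda_s(k)-1}{\lambda_s(k)+1},$$
where the $\lambda_s$ are the band functions of $-\varepsilon_0^{-1}\Delta$ with $\theta=\pi$.

Goodness now says that exactly one band takes the value $1$, that it does so only at $k=0$, and that $\lambda_s(k)-1\asymp w(k)$ there. The punctured torus is connected, so $1$ is the minimum of this band. All other bands have compact ranges that avoid $1$, and they tend uniformly to infinity with the band index. Hence $\mu_+=1$ is the upper edge of a gap, and $n_+=1$.

Finally, for $(m_1,m_2)=(1,2M)$, the indices counted in Theorem 2(c) are $(0,0),\dots,(0,M-1)$. So $\nu_+=M$, and Theorem 1(a) gives $N(V)=M$. ∎

**Remark.** I do not decide whether $n_\pm=\infty$ can occur for a three-dimensional line defect. The theorems do not depend on the answer. If it occurs, Theorems 1(c) and 2(a) show that every nonzero defect of the corresponding sign creates infinitely many eigenvalues.

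## References

1. B. M. Brown, V. Hoang, M. Plum, I. Wood, *Spectrum created by line defects in periodic structures*, arXiv (2013); Math. Nachr. (2014).
2. The same authors, *On the spectrum of waveguides in planar photonic bandgap structures*, Proc. R. Soc. A (2015). With M. Radosz, *Gap localization of TE-modes by arbitrarily weak defects* (2017) and its multiband sequel (2020).
3. E. Prodan, Phys. Rev. B (2006). A. Parzygnat, K. Lee, Y. Avniel, S. G. Johnson, Phys. Rev. B (2010).
4. L. Zelenko, *Virtual bound levels in a gap of the essential spectrum of the weakly perturbed periodic Schrödinger operator*, Integral Equations Operator Theory (2016), and its arXiv version.
5. T. Weidl, *Remarks on virtual bound states for semi-bounded operators*, Comm. PDE (1999).
6. V. Hoang, D. Hundertmark, J. Richter, S. Vugalter, *Quantitative bounds versus existence of weakly coupled bound states for Schrödinger type operators*, Ann. Henri Poincaré (2023).
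7. N. Filonov, I. Kachkovskiy, *On the structure of band edges of 2-dimensional periodic elliptic operators*, Acta Math. (2018).
8. R. Shterenberg, *An example of a periodic magnetic Schrödinger operator with degenerate lower edge of the spectrum*, St. Petersburg Math. J. (2005).
9. D. de Figueiredo, J.-P. Gossez, *Strict monotonicity of eigenvalues and unique continuation*, Comm. PDE (1992), combined with D. Jerison, C. Kenig, Ann. of Math. (1985).
10. Y. Colin de Verdière, *Construction de laplaciens dont une partie finie du spectre est donnée*, Ann. Sci. ÉNS (1987).
11. S. Albeverio, F. Gesztesy, R. Høegh-Krohn, H. Holden, *Solvable Models in Quantum Mechanics* (1988). R. Figari, H. Holden, A. Teta, J. Stat. Phys. (1988).
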